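\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\lk}{lk}

\title{Locally almost positive links are strongly quasipositive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strongly quasipositive links, almost positive links, Seifert graphs, canonical genus}
\subjclass[2020]{57K10, 57K33}

\begin{document}
\begin{abstract}
We show that a link is strongly quasipositive if it has a diagram in which every Seifert circle meets at most one negative crossing, and we read off its genus from such a diagram. This is derived from a characterization of all strongly quasipositive links by a min--max equality in Seifert graphs. As an application, we prove that weakly successively almost positive links are strongly quasipositive, which answers a question of Ito and Stoimenow, and that their genus is realized by a canonical surface.
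\end{abstract}
\maketitle

\section*{Introduction}
A Seifert surface is \emph{quasipositive} if it is isotopic to the surface, made of parallel disks and positively half-twisted bands, that is described by a product of the braids
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad i<j.
\]
The boundaries of these surfaces are Rudolph's \emph{strongly quasipositive} links \cite{Rud92}. Our links and surfaces are oriented. Surfaces may be disconnected, but have no closed components. We write $\chi(L)$ for the largest Euler characteristic of a Seifert surface of $L$. A quasipositive surface attains this value, and no smooth surface in the $4$--ball with the same boundary exceeds it \cite{Rud93}.

This paper is about recognizing strong quasipositivity from a link diagram. Links with a positive diagram are strongly quasipositive by work of Nakamura and Rudolph \cite{Nak,Rud99}. Feller, Lewark and Lobb \cite[Theorem~A]{FLL} proved the same for \emph{almost positive} diagrams, which have one negative crossing, as had been asked by Stoimenow \cite{Sto05}. The figure-eight knot shows that two arbitrary negative crossings are too many.

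\subsection*{Main results}
It turns out that negative crossings only need to be counted locally. Call a diagram \emph{locally almost positive} if each of its Seifert circles is adjacent to at most one negative crossing, and use the same name for links that have such a diagram.

\begin{theoremA}\label{thm:A}
Locally almost positive links are strongly quasipositive.
\end{theoremA}

Behind Theorem~\ref{thm:A} is a criterion that accounts for every strongly quasipositive link. Let $D$ be a diagram with $s(D)$ Seifert circles and $c(D)$ crossings, and let $\Sigma(D)$ be its \emph{canonical surface}, given by Seifert's algorithm. The Seifert circles and crossings are the vertices and edges of the \emph{Seifert graph} $\Gamma(D)$, a planar bipartite graph whose edges are signed like the crossings. A \emph{closed trail} is a non-empty closed walk without repeated edges. It is a \emph{cycle} if it repeats no vertex either; two parallel edges form a cycle. The \emph{weight} of a closed trail is the sum of its signs. A closed trail is \emph{alternating} if its signs alternate all the way round, and then its weight is zero. We define two numbers:
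\begin{itemize}
\item $a(D)$ is the largest number of pairwise vertex-disjoint alternating cycles in~$\Gamma(D)$;
\item $t(D)$ is the least number of crossing changes in $D$ after which all cycles of the Seifert graph have positive weight.
\end{itemize}
A negative crossing has to be changed on each alternating cycle, so $a(D)\le t(D)$.

\begin{theoremA}\label{thm:B}
A link $L$ is strongly quasipositive if and only if it has a diagram $D$ with $a(D)=t(D)$. Every such diagram satisfies
\[
\chi(L)=s(D)-c(D)+2a(D).
\]
\end{theoremA}

Theorem~\ref{thm:B} builds on the following result \cite[Theorem~B]{FLL}, which is the case $t(D)=0$.
\begin{itemize}
\item[(P)] The surface $\Sigma(D)$ is quasipositive if and only if every cycle of $\Gamma(D)$ has positive weight.
\end{itemize}
Note that Theorem~\ref{thm:B} does not decide strong quasipositivity from an arbitrary diagram: the closure of $\sigma_1\sigma_1^{-1}\sigma_1^{-1}$ is an unknot diagram with $a=1$ and $t=2$. There is, however, a simple condition that forces equality.

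\begin{theoremA}\label{thm:C}
Suppose that every closed trail of $\Gamma(D)$ has positive weight or is alternating. Then $a(D)=t(D)$, and so $D$ represents a strongly quasipositive link.
\end{theoremA}

The hypothesis holds for locally almost positive diagrams and for the diagrams in~(P). Thus Theorem~\ref{thm:C} covers the links of both main theorems of \cite{FLL} at once. For a knot as in Theorem~\ref{thm:C}, the $3$--genus and the $4$--genus are equal to the genus of $\Sigma(D)$ minus $a(D)$.

Theorem~\ref{thm:A} cannot be deduced from (P) by choosing a better diagram. Indeed, the untwisted positive Whitehead double of the right-handed trefoil is locally almost positive, but has no canonical surface of minimal genus (Example~\ref{ex:double}). Moreover, the alternating pattern is the only one of non-positive weight that can be admitted in Theorem~\ref{thm:C}.

\begin{propositionA}\label{prop:sharp}
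\leavevmode
\begin{enumerate}
\item Let $w$ be a cyclic sequence of signs of even length that has non-positive sum and does not alternate. Then some link that is not strongly quasipositive has a diagram whose Seifert graph contains one cycle with signs $w$, while all other closed trails have positive weight.
\item Theorem~\ref{thm:C} fails if `closed trail' is replaced by `cycle'. Theorem~\ref{thm:A} fails if one negative crossing is allowed on each side of a Seifert circle.
\end{enumerate}
\end{propositionA}

Let us place these results among recent work. Stoimenow \cite{Sto26} has given a visual test for strong quasipositivity, based on the graph index. Kegel and Ren \cite{KR} treat the algorithmic decision problem. Iida and Suzuki \cite{IiS} have shown that a link is strongly quasipositive whenever the Bennequin inequality is sharp for it. To apply their theorem to a family of diagrams, one still has to find a Seifert surface and a transverse representative that match, which is the main task here. Our proofs do not use these three papers.

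\subsection*{Applications of Theorems~\ref{thm:A} and~\ref{thm:B}}
Following Ito and Stoimenow \cite{ItS}, a diagram is \emph{weakly successively almost positive} if a single overarc passes over all of its negative crossings. There may be any number of them, with positive crossings in between. This includes almost positive diagrams, and Ito's successively almost positive diagrams \cite{Ito}, in which the negative crossings are consecutive on the overarc. Ito proved strong quasipositivity for the latter if no negative crossing is parallel to another crossing \cite[Theorem~1.10]{Ito}. Whether all of these links are strongly quasipositive, or even make the Bennequin inequality sharp, is left open in \cite{Ito,ItS}. (A sequel on this topic is announced in \cite{ItS}; we have not seen it.) We settle the question in full.

\begin{theoremA}\label{thm:wsap}
Every weakly successively almost positive link is locally almost positive, and hence strongly quasipositive. It even has a diagram whose canonical surface is quasipositive.
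\end{theoremA}

In particular, the canonical genus, the $3$--genus and the $4$--genus of a weakly successively almost positive knot coincide. Proposition~\ref{prop:wsap} computes them from the given diagram. The results of \cite{ItS} that assume sharpness of the Bennequin inequality for these links now hold without that assumption.

\subsection*{Approach to proofs}
An alternating cycle spans an annulus in $\Sigma(D)$, one of whose boundary curves lies entirely above the other. We trade the annulus for two disks. For a single cycle of length two, this is essentially the generalized Seifert algorithm of \cite[Section~2]{FLL}. Longer alternating cycles appear in work of K\'alm\'an--Murakami \cite{KM} and Kato \cite{Kat}, who show that they make Morton's inequality strict.

If $a(D)=t(D)$, then one crossing change on each annulus makes $\Sigma(D)$ quasipositive, by~(P). We put that surface in good position with respect to the standard contact structure and undo the crossing changes by a transverse homotopy. The boundary curves of the annuli are then unknots of self-linking number $-1$, so the new disks can be inserted without losing quasipositivity.

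The equality in Theorem~\ref{thm:C} comes from the Lucchesi--Younger theorem \cite{LY}. Pachter and Kim \cite{PK} applied that theorem in a similar way to the alternating cycles of a perfect matching.

\subsection*{Outline of the paper}
Section~\ref{sec:surfaces} proves the `if' part of Theorem~\ref{thm:B} and the formula for $\chi(L)$. Theorems~\ref{thm:C} and~\ref{thm:A} follow in Section~\ref{sec:packing}, and the `only if' part of Theorem~\ref{thm:B} in Section~\ref{sec:converse}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:wsap}, the Whitehead double, and the proof of Proposition~\ref{prop:sharp}.

\section{Seifert surfaces from alternating cycles}\label{sec:surfaces}
Given a family $\cZ$ of $m$ vertex-disjoint alternating cycles of $\Gamma(D)$, we are going to construct a Seifert surface $\Sigma(D,\cZ)$ of Euler characteristic $s(D)-c(D)+2m$ for the link represented by $D$. It has the following property.

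\begin{proposition}\label{prop:surgery}
Let $\cZ=\{Z_1,\dots,Z_m\}$, and let $f_i$ be a negative edge of $Z_i$. Let $D'$ arise from $D$ by changing the crossings $f_1,\dots,f_m$. If all cycles of $\Gamma(D')$ have positive weight, then $\Sigma(D,\cZ)$ is quasipositive.
\end{proposition}

We first fix a model for $\Sigma(D)$. Let $K\subset\R^2\times(-1,1)$ be a knot that projects injectively to a simple closed curve, enclosing the area $b$. The \emph{lower cap} of $K$ consists of the disk bounded by the projection, placed at height $-1-b$, and the vertical wall from the boundary of this disk up to $K$. The \emph{upper cap} is defined in the same way with the height $1+b$. Knots with disjoint projections have disjoint lower caps, because the inner one of two nested caps is shallower. The same holds for upper caps. The surface $\Sigma(D)$ consists of the lower caps of the Seifert circles in $\R^2\times\{0\}$, and a small half-twisted band in $\R^2\times(-1,1)$ for each crossing. Corners are rounded by bending the caps.

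For a cycle $Z$ of $\Gamma(D)$, the caps and bands belonging to $Z$ form an annulus $A_Z\subset\Sigma(D)$.

\begin{lemma}\label{lem:annulus}
The two components of $\partial A_Z$ project to simple closed curves, and their linking number is half the weight of $Z$. If $Z$ is alternating, then one of them, the \emph{upper curve}, passes over the other, the \emph{lower curve}, at all crossings.
\end{lemma}
\begin{proof}
The double points of the projection of $\partial A_Z$ are the crossings of $Z$. The two free sides of a band lie on different components of $\partial A_Z$. This gives the first sentence. As one simple closed curve alternately enters and leaves the disk bounded by the other, the crossing signs alternate precisely if the same curve stays on top.
\end{proof}

\begin{construction}
Let $A=A_{Z_1}\cup\dots\cup A_{Z_m}$, and let $P$ be the union of the remaining caps and bands of $\Sigma(D)$. Define $\Sigma(D,\cZ)$ as the union of $P$, the upper caps of the $m$ upper curves, and the lower caps of the $m$ lower curves.

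This surface is embedded. The lower curves and the Seifert circles not in $\cZ$ have pairwise disjoint projections, so their lower caps are disjoint. Likewise the upper caps are disjoint. An upper and a lower cap could only meet over a crossing of some $Z_i$, but there the upper curve is the higher one. Finally, the bands in $P$ meet the walls only along their attaching arcs. We orient the $2m$ new disks so that their oriented boundary is $\partial A$. Then $\Sigma(D,\cZ)$ is a Seifert surface with the same boundary as $\Sigma(D)$, and its Euler characteristic is larger by $2m$.
\end{construction}

Let $\xi$ be the standard cooriented contact structure on $S^3$. A \emph{Liouville form} on a compact surface $F$ is a $1$--form $\lambda$ that is positive on $\partial F$ and has $d\lambda>0$. We need three known facts.
\begin{itemize}
\item[(R)] A quasipositive surface can be isotoped so that a contact form for $\xi$ restricts to a Liouville form on it.
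\item[(H)] A Seifert surface with positively transverse boundary is quasipositive if its characteristic foliation is Morse--Smale and has neither negative singularities nor attracting closed leaves.
\item[(E)] Let $\Delta$ be an embedded disk whose boundary is positively transverse with $\slk(\partial\Delta)=-1$. Then all negative singularities of its characteristic foliation can be removed by an isotopy that is fixed near $\partial\Delta$ and supported in any given neighborhood of the interior of $\Delta$.
\end{itemize}
By Baader and Ishikawa \cite[Lemma~2.1 and Theorem~2.2]{BI}, the quasipositive surfaces are, up to isotopy, the ribbons of Legendrian graphs. A sufficiently thin ribbon is as required in (R). Hayden \cite[Lemma~3.1 and its proof]{Hay} shows that a surface as in (H) is isotopic to a ribbon. Fact (E) comes from Eliashberg's proof of the Bennequin inequality \cite{Eli}; see also \cite[Lemma~3.3]{EV}. That proof removes all negative elliptic points by the elimination lemma. The numbers $e_-$ and $h_-$ of negative elliptic and hyperbolic points satisfy $2(e_--h_-)=\slk(\partial\Delta)+\chi(\Delta)=0$, so no negative hyperbolic points remain either.

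The next lemma is a standard strengthening of (R). Recall that the Liouville field $X$ of $\lambda$ is given by $\iota_Xd\lambda=\lambda$. The \emph{completion} $(\widehat F,\lambda)$ is obtained by attaching $[0,\infty)\times\partial F$, with the form $e^r\lambda|_{\partial F}$, so that $X$ extends as $\partial_r$.

\begin{lemma}\label{lem:flex}
Let $F$ be a quasipositive surface, $\lambda$ any Liouville form on $F$, and $U\subset\widehat F\times\R$ a relatively compact open set containing $F\times\{0\}$. There are a contact form $\alpha$ for $\xi$ and an embedding $j\colon U\to S^3$ such that $j^*\alpha=dz+\lambda$ and $j|_{F\times\{0\}}$ is isotopic to the inclusion of $F$.
\end{lemma}
\begin{proof}
By (R), assume that a contact form $\alpha_0$ restricts to a Liouville form $\mu$ on $F$. The Reeb flow extends the inclusion to an embedding $j_0\colon F\times[-\varepsilon,\varepsilon]\to S^3$ with $j_0^*\alpha_0=dz+\mu$. All convex combinations of $\lambda$ and $\mu$ are Liouville forms. Moser's argument \cite[Proposition~11.8]{CE} therefore gives a diffeomorphism $\varphi$ between the two completions, isotopic to the identity, and a function $h$ with $\varphi^*\mu=\lambda-dh$. Let $\psi_T$ be the flow of the Liouville field of $\mu$. The map
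\[
(p,z)\longmapsto\bigl(\psi_{-T}(\varphi(p)),\,e^{-T}(z+h(p))\bigr)
\]
pulls $dz+\mu$ back to $e^{-T}(dz+\lambda)$. For large $T$, it sends $U$ into $F\times[-\varepsilon,\varepsilon]$, and its restriction to $F\times\{0\}$ is isotopic there to the inclusion. Compose it with $j_0$, and put $\alpha=e^T\alpha_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
The surface $\Sigma'=\Sigma(D')$ is quasipositive by (P). We have $\Sigma'=P\cup A'$, where $A'$ is the union of the annuli $A_i'$ of the cycles $Z_i$ in $\Gamma(D')$. These cycles now have weight $2$. By Lemma~\ref{lem:annulus}, each $\partial A_i'$ consists of two unknots with linking number $1$. We take all bands to be attached tangentially, so that $\partial A'$ and $\partial\Sigma'$ are both smooth.

\smallskip\noindent\textbf{Step 1: Positioning $\Sigma'$.}
Choose oriented coordinates $(x,y)\in\R/4\Z\times[-1,1]$ on $A_i'$ such that the square $Q_i=[-1,1]^2$ lies in the band of $f_i$, away from $P$. Its sides $y=\pm1$ are then part of $\partial\Sigma'$.

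The form $-y\,dx$ on $A'$ extends to a Liouville form $\lambda$ on $\Sigma'$. To see this, extend it to a form $\lambda_0$ that is positive on $\partial\Sigma'$ and has $d\lambda_0>0$ near $A'\cup\partial\Sigma'$. Every component of $\Sigma'\setminus A'$ contains an arc of $\partial\Sigma'$. By making $\lambda_0$ large on these arcs, we arrange that $d\lambda_0$ has positive integral over every such component. Pick an area form $\omega$ that has the same integrals and agrees with $d\lambda_0$ near $A'\cup\partial\Sigma'$. Then $\omega-d\lambda_0=d\eta$ for a form $\eta$ supported away from $A'\cup\partial\Sigma'$, and we let $\lambda=\lambda_0+\eta$.

The Liouville field on $A'$ is $y\,\partial_y$. Hence $Q_i$ extends in the completion to a strip $[-1,1]\times\R$ on which $\lambda=-y\,dx$. These strips are pairwise disjoint and meet $\Sigma'$ only in the $Q_i$. Fix a smooth odd function $g\colon[-1,1]\to\R$ that vanishes for $|x|\ge\frac12$, is positive on $(-\frac12,0)$, and has $g'(0)<-2$. Fix also $R>1+\max|g|+\max|g'|$. By Lemma~\ref{lem:flex}, we may isotope $\Sigma'$ and choose $\alpha$ such that $\alpha|_{\Sigma'}=\lambda$, and such that there are disjoint boxes
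\[
B_i=[-1,1]\times[-R,R]^2\subset S^3
\]
with $B_i\cap\Sigma'=Q_i\times\{0\}$ and $\alpha=dz-y\,dx$ on $B_i$.

The link $\partial A_i'$ is positively transverse. Since $d\alpha>0$ on $A_i'$, its self-linking number is $-\chi(A_i')=0$. This number is the sum of the self-linking numbers of the two components and twice their linking number. An unknot has $\slk\le-1$ by the Bennequin inequality \cite{Ben}. So both components have $\slk=-1$.

\smallskip\noindent\textbf{Step 2: Undoing the crossing changes.}
In each $B_i$, consider the arcs
\[
\gamma_u(x)=\bigl(x,\;1+u\,g'(x),\;u\,g(x)\bigr),\qquad u\in[0,1],
\]
oriented by decreasing $x$. The arc $\gamma_0$ is the side $y=1$ of $Q_i$. As $\gamma_u^*\alpha=-dx$, all of them are positively transverse. Let $\Lambda$ be the transverse link obtained from $\partial A'$ by replacing $\gamma_0$ with $\gamma_1$ in every box. The two sides $y=\pm1$ of $Q_i$ lie on different components of $\partial A_i'$. Thus each component of $\Lambda$, taken on its own, is transversely isotopic to a component of $\partial A'$, and has $\slk=-1$.

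Seen from the other side $x\mapsto(x,-1,0)$ of $Q_i$, the arc $\gamma_1$ has the position $(2+g'(x),g(x))$ in the $(y,z)$--plane. This vector never vanishes, and it makes one counterclockwise turn as $x$ increases. Since $\alpha\wedge d\alpha=dx\wedge dy\wedge dz$, we have inserted a right-handed full twist between the two sides of the band of $f_i$. These sides are oppositely oriented, so the twist consists of two negative crossings. It turns the positive half twist of the band into a negative one.

It follows that an ambient isotopy carries the subset $P\cup\partial A$ of $\Sigma(D)$ to $P\cup\Lambda$, where $P$ now sits in $\Sigma'$. This isotopy carries $\Sigma(D,\cZ)$ to a surface $F=P\cup\Delta$, where $\Delta$ is a union of $2m$ disjoint disks with boundary $\Lambda$. Both $\partial F$ and $\partial\Delta$ are positively transverse, and $d\alpha|_F>0$ on $P$.

\smallskip\noindent\textbf{Step 3: The disks.}
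Apply (E) to each disk of $\Delta$, keeping the rest of $F$ fixed. Now $F$ has no negative singularities. This property and those at the end of Step~2 survive $C^\infty$--small perturbations. So we may assume in addition that the characteristic foliation of $F$ is Morse--Smale.

Along $\partial\Delta$, the foliation points out of $\Delta$. A closed leaf therefore lies in $\Delta$ or in $P$. The former is impossible because $\xi$ is tight. On $P$, the foliation is directed by the Liouville field of $\alpha|_F$, which expands area, so closed leaves in $P$ are repelling. By (H), the surface $F$ is quasipositive.
\end{proof}

\begin{proof}[Proof of the `if' part and the formula in Theorem~\ref{thm:B}]
Let $m=a(D)=t(D)$. Take a family $\cZ$ of $m$ vertex-disjoint alternating cycles, and $m$ crossings whose change gives all cycles positive weight. These crossings include a negative edge of each member of $\cZ$, and hence nothing else. By Proposition~\ref{prop:surgery}, $\Sigma(D,\cZ)$ is quasipositive. In particular, its Euler characteristic $s(D)-c(D)+2m$ equals $\chi(L)$.
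\end{proof}

\section{Packing alternating cycles}\label{sec:packing}
Color the vertices of $\Gamma(D)$ black and white so that adjacent vertices have different colors. From now on, we direct
\begin{center}
\emph{positive edges from white to black, and negative edges from black to white.}
\end{center}
The alternating cycles are then precisely the directed cycles. We use the Lucchesi--Younger theorem \cite{LY} in its planar dual form.
\begin{itemize}
\item[(LY)] In a planar directed graph, the largest number of edge-disjoint directed cycles equals the least size of a set of edges that meets every directed cycle.
\end{itemize}

\begin{lemma}\label{lem:sameedge}
Let $D$ be as in Theorem~\ref{thm:C}. Then any two alternating cycles through a vertex $v$ contain the same negative edge at $v$.
\end{lemma}
\begin{proof}
Suppose that the alternating cycles $Z$ and $Z'$ have different negative edges $e$ and $e'$ at $v$. After exchanging the colors if necessary, $v$ is black, so that $e$ and $e'$ point away from $v$. Follow $Z'$ from $v$ until it next reaches a vertex $u$ of $Z$, and call this walk $W'$. Let $W$ be the directed walk along $Z$ from $v$ to $u$; if $u=v$, take all of $Z$. No edge of $W'$ belongs to $Z$, since its first edge is $e'$ and all later ones start outside of $Z$.

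Along both walks the signs read $-,+,-,\dots$, so both have non-positive weight. Thus $W'$, followed by $W$ in reverse, is a closed trail of non-positive weight. It is not alternating, because $e$ and $e'$ are consecutive in it. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By (LY), there are edge-disjoint alternating cycles $Z_1,\dots,Z_m$ and $m$ edges that together meet every alternating cycle. Exactly one of these edges, say $f_i$, lies on $Z_i$. By Lemma~\ref{lem:sameedge}, the $Z_i$ are vertex-disjoint, so $m\le a(D)$.

If $f_i$ is positive, replace it by a negative edge next to it on $Z_i$. By Lemma~\ref{lem:sameedge}, every alternating cycle through the old edge contains the new one. So we may assume that all $f_i$ are negative. Changing these crossings lowers the weight of no cycle, and raises the weight of every alternating cycle. Afterwards all cycles have positive weight. Hence $t(D)\le m\le a(D)\le t(D)$.
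\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $D$ be locally almost positive. In a closed trail of $\Gamma(D)$, every negative edge is followed by a positive one. So the weight is non-negative, and it is zero only if the trail is alternating. Theorem~\ref{thm:C} applies.
\end{proof}

We record one consequence of this argument.

\begin{lemma}\label{lem:acyclic}
If $D$ is locally almost positive and $\Gamma(D)$ has no directed cycle, then all cycles of $\Gamma(D)$ have positive weight.\qed
\end{lemma}

\section{Diagrams of strongly quasipositive links}\label{sec:converse}
An overarc of a diagram may be replaced by any other embedded overarc with the same endpoints without changing the link, and likewise for underarcs. We use this in the following way, which is akin to the known methods of making a diagram special; compare \cite{Hir}.

\begin{construction}[Returning along an arc]
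Delete an overarc $\beta$ from a diagram. Smooth some of the remaining crossings, respecting orientations, and mark each of them by a short \emph{chord} between the two smoothed strands. The endpoints of a chord are its \emph{feet}. Suppose that the curve $\rho$ that now joins the endpoints of $\beta$ is embedded. Draw a new overarc $\beta'$ that runs backwards closely beside $\rho$ and passes every foot on the side opposite to the chord. Between feet, $\beta'$ may change sides by crossing over $\rho$. Then restore the smoothed crossings. The same can be done with underarcs.

If no other strand crosses $\rho$, then $\rho\cup\beta'$ gives rise to a \emph{chain}: a path in the new Seifert graph, whose edges are the crossings of $\beta'$ with $\rho$. The signs along a chain alternate, because $\beta'$ crosses $\rho$ alternately from the left and from the right. So a chain is a directed path. See Figure~\ref{fig:local}.
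\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (0,0) -- (0.6,0);
\draw (0.5,0) -- (5,0);
\draw[gray,line width=2pt] (1,0) -- (1,0.8) (2.5,0) -- (2.5,-0.8) (4,0) -- (4,0.8);
\draw[white,line width=5pt] (4,-0.4) to[out=180,in=0] (2.5,0.4) to[out=180,in=0] (1,-0.4);
\draw (5,0) arc (90:-90:0.2) -- (4,-0.4) to[out=180,in=0] (2.5,0.4) to[out=180,in=0] (1,-0.4) -- (0,-0.4) arc (270:90:0.2);
\node at (0.3,0.25) {$\rho$};
\node at (4.6,-0.7) {$\beta'$};
\node at (1.65,0.35) {$+$};
\node at (3.35,0.35) {$-$};
\begin{scope}[xshift=8.6cm]
\draw[->] (-1.5,0.4) -- (1.5,0.4);
\draw[->] (1.5,-0.4) -- (-1.5,-0.4);
\draw[white,line width=6pt] (0.4,-1) -- (0.4,1) (-0.4,-1) -- (-0.4,1);
\draw[->] (0.4,-1.4) -- (0.4,1.4);
\draw[->] (-0.4,1.4) -- (-0.4,-1.4);
\node at (0,0.95) {$N$};
\node at (0,-0.95) {$S$};
\node at (1,0) {$E$};
\node at (-1,0) {$W$};
\node at (0.7,0.7) {$-$};
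\node at (-0.7,0.7) {$+$};
\node at (0.7,-0.7) {$+$};
\node at (-0.7,-0.7) {$-$};
\end{scope}
\end{tikzpicture}
\caption{Left: a chain of three Seifert circles, with chords in gray. Right: a band passing over a strip produces an alternating cycle of length four.}
\label{fig:local}
\end{figure}

\begin{proof}[Proof of the `only if' part of Theorem~\ref{thm:B}]
Write $L$ as the closure of a product of the $\sigma_{i,j}$. Draw the strands as horizontal lines oriented to the right. Draw each factor as a thin vertical band that joins two lines, passes over the lines in between, and contains one positive crossing. Regard the closing arcs as underarcs, and let each of them return along its horizontal line. It passes below the line in the picture where a band leaves upwards, and above the line where a band arrives from below. Each line and its closing arc bound a thin twisted \emph{strip}.

The crossings between the two sides of a strip or a band divide it into \emph{sections}. Call a section white if its boundary runs clockwise, and black otherwise. A band leads from a white section of its lower strip to a black section of its upper strip. By Reidemeister~II moves, add crossings to the strips, always with the closing arc underneath. Add crossings to the bands as well, so that the signs along each band read $+,-,+,\dots,+$. We can do so in such a way that
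\begin{itemize}
\item wherever a band passes over a strip, a black section of the band passes over a white section of the strip, and
\item each section takes part in at most one such passage or end of a band.
\end{itemize}
Call the resulting diagram $D$, and let $m$ be the number of passages.

Each passage looks as on the right of Figure~\ref{fig:local}. Its two sections yield four Seifert circles, of which $N$ and $S$ are black, and $E$ and $W$ are white. Every other section yields one Seifert circle, except that the two end sections of a band merge with the sections of the strips to which they are attached. The colors define directions as in Section~\ref{sec:packing}. The edges along a band point upwards. A crossing of a strip is negative if the white section is on its left, and positive otherwise, so the edges along a strip point to the left. The four crossings of a passage form the directed cycle
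\[
N\xrightarrow{\;-\;}E\xrightarrow{\;+\;}S\xrightarrow{\;-\;}W\xrightarrow{\;+\;}N.
\]
These $m$ cycles are vertex-disjoint, so $a(D)\ge m$.

Let $D'$ arise by changing the crossing between $N$ and $E$ in every passage. Then $D'$ is locally almost positive. Indeed, the only negative edge at $N$ is the one leaving upwards, the only one at $E$ is the one arriving from the right, and the only one at $S$ or $W$ is $S\to W$. Any other circle meets at most two consecutive crossings of its strip or band, which have opposite signs, and possibly the positive first or last crossing of a band.

In $\Gamma(D')$, the four edges of a passage no longer form a directed cycle. After shrinking each passage to a point, all other edges point upwards or to the left. So $\Gamma(D')$ has no directed cycle. Lemma~\ref{lem:acyclic} gives $t(D)\le m$, and thus $a(D)=t(D)$.
\end{proof}

\section{Applications}\label{sec:applications}
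Let $L$ have a diagram in which the overarc $\beta$ passes over all negative crossings. Delete $\beta$. This leaves $n$ crossings, all of them positive. Smoothing them yields $s$ circles and one embedded arc $\rho$, as in Seifert's algorithm for knotoids \cite{Tur}.

Suppose that the chord of a crossing $c$ has both feet on $\rho$, and let $I_c\subset\rho$ be the closed interval between them. If $c$ is left unsmoothed, then $I_c$ closes up to a simple closed curve, which crosses the rest of $\rho$ once, at $c$. We call $c$ \emph{reducing} if this closed curve is the understrand at $c$. Let $k$ be the largest number of reducing crossings with pairwise disjoint intervals. Theorem~\ref{thm:wsap} is contained in the following statement.

\begin{proposition}\label{prop:wsap}
The link $L$ has a locally almost positive diagram whose canonical surface is quasipositive, and $\chi(L)=s+1-n+2k$.
\end{proposition}
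\begin{proof}
\textbf{The upper bound.}
Let $D_0$ be obtained by letting $\beta$ return along $\rho$. Its Seifert graph consists of a chain, $s$ further vertices, and $n$ further edges, which are positive. So $D_0$ is locally almost positive, and $s(D_0)-c(D_0)=s+1-n$. We claim that $a(D_0)\le k$.

Order the vertices of the chain by its direction. A chord $c$ with both feet on $\rho$ is an edge between two of them, which points \emph{forward} or \emph{backward}. Together with part of the chain it forms a cycle $Z_c$. This cycle has weight $0$ if $c$ points backward, and weight $2$ otherwise. One component of $\partial A_{Z_c}$ is the closed curve formed by $I_c$, and it is the understrand at every crossing of $Z_c$ other than $c$. So the linking number of $\partial A_{Z_c}$ vanishes precisely if that curve is also the understrand at $c$. By Lemma~\ref{lem:annulus}, the backward chords are exactly the reducing crossings.

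Next we show that the intervals of a forward and a backward chord are disjoint. A chord $c$ with both feet on $\rho$ has one foot $\ell(c)$ on the left side of $\rho$ and one foot $r(c)$ on the right side. Cutting $S^2$ open along $\rho$ gives a disk, in which these chords are disjoint arcs from the left to the right side. Hence, in the order of $\rho$,
\[
\ell(c)<\ell(c')\iff r(c)<r(c').
\]
The circles of the chain that carry left feet have one color, and those that carry right feet have the other. So whether $c$ points forward or backward is determined by which of $\ell(c)$ and $r(c)$ comes first. Now if $\ell(c)<r(c)$ and $r(c')<\ell(c')$, then
\[
\ell(c)<r(c)<r(c')<\ell(c')\quad\text{or}\quad r(c')<\ell(c')<\ell(c)<r(c).
\]
In both cases $I_c\cap I_{c'}=\emptyset$.

There are $k$ feet $x_1,\dots,x_k$ such that the interval of every reducing crossing contains one of them. To find them, repeatedly take the interval that ends first, record its endpoint, and discard all intervals containing that point; the intervals taken are pairwise disjoint. Let $v_j$ be the circle of the chain that contains $x_j$.

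Let $Z$ be a directed cycle of $\Gamma(D_0)$. Each of its vertices meets a negative edge, and so lies on the chain. Hence $Z$ contains a backward chord $c$, and $x_j\in I_c$ for some~$j$. If $Z$ avoided $v_j$, then $c$ would jump backward over $v_j$, and $Z$ would also contain a chord $c'$ jumping forward over $v_j$. Then $x_j\in I_c\cap I_{c'}$, which is impossible. So every alternating cycle passes through one of $v_1,\dots,v_k$, and the claim follows. By Theorems~\ref{thm:B} and~\ref{thm:C},
\begin{equation}\label{eq:upper}
\chi(L)=s+1-n+2a(D_0)\le s+1-n+2k.
\end{equation}

\smallskip\noindent\textbf{The canonical surface.}
Start again from the given diagram. Choose reducing crossings $c_1,\dots,c_k$ with disjoint intervals, and leave them unsmoothed. Then $\rho$ is replaced by disjoint simple closed curves $C_1,\dots,C_k$ and an embedded arc $\rho_1$ that passes once over each $C_j$. Let $\beta$ return along $\rho_1$. The new overarc passes over $C_j$ right next to $c_j$, so a short arc of $C_j$ through these two crossings is an underarc. For each $j$ in turn, let this underarc return along the rest of $C_j$. This removes both crossings.

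We obtain a diagram $D_1$ of $L$ whose Seifert graph consists of $k+1$ disjoint chains, $s$ further vertices, and $n-k$ further edges, which are positive. So $D_1$ is locally almost positive, and Theorems~\ref{thm:B} and~\ref{thm:C} give
\[
\chi(L)=s+(k+1)-(n-k)+2a(D_1).
\]
Comparing with \eqref{eq:upper}, we find $a(D_1)=0$ and $\chi(L)=s+1-n+2k$. By Lemma~\ref{lem:acyclic} and (P), the surface $\Sigma(D_1)$ is quasipositive.
\end{proof}

\begin{example}\label{ex:double}
Thicken the standard diagram of the right-handed trefoil to an annulus with the blackboard framing $3$, and orient its boundary accordingly. Insert a positive crossing between the two boundary strands on each of the six edges of the trefoil diagram. This changes the framing to $0$. As the trefoil diagram is alternating, each of its three crossings now looks as on the right of Figure~\ref{fig:local}, up to rotation and reversal of all orientations. There are twelve Seifert circles, each adjacent to exactly one negative crossing. Now cut the annulus across one of these circles and insert a positive clasp. This adds a Seifert circle inside that circle, and two positive crossings.

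The result is a locally almost positive diagram of the untwisted positive Whitehead double of the trefoil, with $s(D)=13$, $c(D)=20$ and $a(D)=3$. This knot has genus $1$ and canonical genus $3$ \cite{Tri}. So it bounds no quasipositive canonical surface, and by Theorem~\ref{thm:wsap} it is not weakly successively almost positive.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) Every signed bipartite plane graph is the Seifert graph of a diagram without nested circles. If $w$ has negative sum, take a single cycle with signs $w$. The link $L$ consists of two unknots with $\lk<0$. No Seifert surface of $L$ has a disk component, so $\chi(L)\le0$. On the other hand, every transverse representative has $\slk\le-2+2\lk<0$. A strongly quasipositive link has a representative with $\slk=-\chi(L)$, so $L$ is not strongly quasipositive.

If $w$ has sum zero, then it has two consecutive negative entries, since it does not alternate. Take a cycle with signs $w$, and join the ends of this negative path of length two by a new path of four positive edges. The resulting theta graph is bipartite and consists of three paths of weights $-2$, $2$ and $4$. Its only closed trails are its three cycles, of weights $0$, $2$ and $6$. The canonical surface is a pair of pants, and the components of its boundary $L$ have pairwise linking numbers $-1$, $1$ and $2$. Again no Seifert surface has a disk component, so $\chi(L)\le0$. But the cycle of weight $0$ gives an unknot with framing $0$ on the canonical surface. Surgery along it yields a disk and an annulus in the $4$--ball with boundary $L$. Their total Euler characteristic is $1>\chi(L)$, so $L$ is not strongly quasipositive.

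(2) Consider the closure of the $3$--braid
\[
\sigma_1^2\,\sigma_2^{-1}\sigma_1\sigma_2\,\sigma_1^{-1}\sigma_2^2.
\]
This diagram has two negative crossings, one on each side of the middle Seifert circle. Every cycle of its Seifert graph has length two, and has positive weight or is alternating. The braid is conjugate to $\sigma_1(\sigma_2^{-1}\sigma_1\sigma_2)(\sigma_1^{-1}\sigma_2\sigma_1)^2$, a product of four conjugates of generators, so its closure bounds a surface of genus $1$ in the $4$--ball. The closure is the knot $8_{21}$, up to mirror image, with Alexander polynomial $1-4q+5q^2-4q^3+q^4$. Its genus is therefore at least $2$, and it is not strongly quasipositive.
\end{proof}

\begin{thebibliography}{Rud99}
\bibitem[BI]{BI} S.~Baader and M.~Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 285--305.
\bibitem[Ben]{Ben} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.
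\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, 2012.
\bibitem[Eli]{Eli} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.
\bibitem[EV]{EV} J.~B. Etnyre and J.~Van Horn-Morris, \emph{Fibered transverse knots and the Bennequin bound}, Int. Math. Res. Not. (2011), 1483--1509.
\bibitem[FLL]{FLL} P.~Feller, L.~Lewark and A.~Lobb, \emph{Almost positive links are strongly quasipositive}, Math. Ann. \textbf{385} (2023), 481--510.
\bibitem[Hay]{Hay} K.~Hayden, \emph{Legendrian ribbons and strongly quasipositive links in an open book}, J. Math. Pures Appl.; numbering as in arXiv:1710.06036.
\bibitem[Hir]{Hir} M.~Hirasawa, \emph{The flat genus of links}, Kobe J. Math. \textbf{12} (1995), 155--159.
\bibitem[IiS]{IiS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.
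\bibitem[Ito]{Ito} T.~Ito, \emph{Successively almost positive links}, arXiv:2111.14361.
\bibitem[ItS]{ItS} T.~Ito and A.~Stoimenow, \emph{Invariants of weakly successively almost positive links}, arXiv:2208.10728.
\bibitem[KM]{KM} T.~K\'alm\'an and H.~Murakami, \emph{Root polytopes, parking functions, and the HOMFLY polynomial}, arXiv:1305.4925.
\bibitem[Kat]{Kat} K.~Kato, \emph{Interior polynomial for signed bipartite graphs and the HOMFLY polynomial}, arXiv:1705.05063.
\bibitem[KR]{KR} M.~Kegel and Q.~Ren, \emph{Deciding strong quasipositivity and quasipositivity}, arXiv:2609.17341.
\bibitem[LY]{LY} C.~L. Lucchesi and D.~H. Younger, \emph{A minimax theorem for directed graphs}, J. London Math. Soc. (2) \textbf{17} (1978), 369--374.
\bibitem[Nak]{Nak} T.~Nakamura, \emph{Four-genus and unknotting number of positive knots and links}, Osaka J. Math. \textbf{37} (2000), 441--451.
\bibitem[PK]{PK} L.~Pachter and P.~Kim, \emph{Forcing matchings on square grids}, Discrete Math. \textbf{190} (1998), 287--294.
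\bibitem[Rud92]{Rud92} L.~Rudolph, \emph{A characterization of quasipositive Seifert surfaces (Constructions of quasipositive knots and links, III)}, Topology \textbf{31} (1992), 231--237.
\bibitem[Rud93]{Rud93} L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.
\bibitem[Rud99]{Rud99} L.~Rudolph, \emph{Positive links are strongly quasipositive}, Geom. Topol. Monogr. \textbf{2} (1999), 555--562.
\bibitem[Sto05]{Sto05} A.~Stoimenow, \emph{On polynomials and surfaces of variously positive links}, J. Eur. Math. Soc. \textbf{7} (2005), 477--509.
\bibitem[Sto26]{Sto26} A.~Stoimenow, \emph{Realizing strongly quasipositive links and Bennequin surfaces}, Publ. Res. Inst. Math. Sci. \textbf{62} (2026), 245--339.
\bibitem[Tri]{Tri} J.~J. Tripp, \emph{The canonical genus of Whitehead doubles of a family of torus knots}, J. Knot Theory Ramifications \textbf{11} (2002), 1233--1242.
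\bibitem[Tur]{Tur} V.~Turaev, \emph{Knotoids}, Osaka J. Math. \textbf{49} (2012), 195--223.
\end{thebibliography}
\end{document}
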